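# Verlinde bundles on abelian surfaces in arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oprea decomposed the Verlinde bundles of an abelian surface into simple semihomogeneous bundles for Mukai vectors $(r,0,\chi)$ with $r\chi$ odd. He conjectured that his trace formula, the decomposition and the resulting Fourier–Mukai symmetry extend to arbitrary degree. We prove all three, for every abelian surface and every primitive Mukai vector of positive square, with no parity assumption. In the even case a sign appears, which we compute. We also determine the theta group character of every line bundle on a hyperkähler manifold of Kummer type.

## 1. Introduction

### 1.1. Setting

Let $A$ be a complex abelian surface and put $X=A\times\widehat A$. Let $\mathcal P$ be the Poincaré bundle and $\mathbf{RS}$ the Fourier–Mukai transform. Let $\Lambda=H^{\rm ev}(A,\mathbb Z)$ be the Mukai lattice. For $u=(r,c,\chi)$ we write $u^\vee=(r,-c,\chi)$ and $\langle u,u\rangle=c^2-2r\chi$.

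Call a Mukai vector $v$ *admissible* if it is primitive, $\langle v,v\rangle>0$, and a polarization general with respect to $v$ has been fixed (see [PR, §§1.1, 2.1]). Rank zero is allowed. The moduli space $M_v$ of stable sheaves is then smooth and projective.

Throughout, $v$ is admissible and $w\ne0$ is an algebraic class with $\chi(v\cdot w)=0$. Put
$$n=\tfrac12\langle v,v\rangle,\qquad m=\tfrac12\langle w,w\rangle .$$

Fix $E_0,F_0\in K(A)$ with Chern characters $v,w$. For $f\in K(A)$ with $\operatorname{ch}f=0$, set $\mathsf a(f)=(\det\mathbf{RS}(f),\det f)\in X$. Define
$$\alpha_v:M_v\to X,\quad \alpha_v(E)=\mathsf a(E-E_0),\qquad K_v=\alpha_v^{-1}(0).$$
For $F\in K(A)$ orthogonal to $v$, let $\Theta_F$ be the line bundle on $M_v$ with fibres $\det R\Gamma(E\otimes^{\mathbf L}F)^{-1}$. Put $\Theta_w=\Theta_{F_0}$. The *Verlinde bundle* is
$$\mathbf E(v,w)=\alpha_{v*}\Theta_w .$$

We sometimes impose Oprea's positivity hypothesis, with the bigness used in his proof made explicit:

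**(P)** $m>0$, and $\Theta_w|_{K_v}$ lies in the closed movable cone.

The normalization is *symmetric* if the determinants of $E_0$, $F_0$ and their Fourier–Mukai transforms are symmetric line bundles. Oprea's normalization is symmetric.

### 1.2. Previous results

Marian and Oprea [MO1] computed $\chi(K_v,\Theta_w)=\frac{n^2}{n+m}\binom{n+m}{n}$.

Oprea [O] works with a principal polarization $\Theta$, with first Chern classes in $\mathbb Z\Theta$, and with $n$ odd. He proves the following.

* If $c_1(v)=0$, there is a formula for the traces of torsion points on $\chi(K_v,\Theta_w)$, and an explicit decomposition of $\mathbf E(v,w)$ [O, Theorems 2 and 3].
* If $m$ is also odd and $c_1(v),c_1(w)$ are divisible by the ranks, then $\mathbf E(v,w)^\vee\cong\widehat{\mathbf E(w,v)}$ [O, Theorem 4]. This hypothesis forces the two ranks to be equal.

He leaves arbitrary degree open [O, §§1.8, 1.10 and Remark 2]. He also announces a companion note giving evidence in a partially conjectural setting, which I know only through that description.

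For a primitive line bundle on a manifold of Kummer type, O'Grady [OG] computed the commutator pairing of the theta group. When the pairing is nondegenerate, the representation on sections is determined by its dimension. Otherwise the multiplicities remain to be found.

I know of no stronger results on these questions.

### 1.3. New results

We use two actions of $h=(x,y)\in X$ on sheaves:
$$h\cdot E=t_x^*E\otimes y,\qquad h*F=t_x^*F\otimes y^{-1}.$$
They define endomorphisms $\Psi(h)=\mathsf a(h\cdot E_0-E_0)$ and $\Psi'(h)=\mathsf a(h*F_0-F_0)$ of $X$. Put
$$G=\ker\Psi,\qquad R=\ker\Psi\cap\ker\Psi'.$$
The group $G$ acts on $K_v$. The *theta group* $\mathcal G$ consists of all lifts of elements of $G$ to $L=\Theta_w|_{K_v}$. It is a central extension of $G$ by $\mathbb C^*$, and it acts on $\chi(K_v,L)=\sum(-1)^jH^j(K_v,L)$.

Let $t\geq1$ be the divisibility of $w^\vee$ in $\Lambda/\mathbb Zv$. Choose $a\in\mathbb Z$ with $w^\vee-av\in t\Lambda$, and put
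$$d_1=t,\qquad d_2=(m+a^2n)/t. \tag{1}$$
Since $\Lambda$ is even, $t^2$ divides $m+a^2n$, so $d_1\mid d_2$.

For any triple of integers $(a,d_1,d_2)$ with $d_1\mid d_2$, define
$$e_j=\gcd(n,d_j),\qquad \kappa_j=nd_j/e_j^2 .$$
For $g=(g_1,g_2,g_3,g_4)\in(\mathbb Z/e_1)^2\oplus(\mathbb Z/e_2)^2$ of order $\delta$, define
$$\varepsilon(g)=(-1)^{\,a(n-n/\delta)+(n-1)(\kappa_1g_1g_2+\kappa_2g_3g_4)}. \tag{2}$$
This is well defined, because $e_j$ is even whenever $(n-1)\kappa_j$ is odd. The sign is identically $1$ if $n$ is odd or $n/e_2$ is even. In particular it is identically $1$ if $e_2$ is odd.

**Theorem A (traces).**

1. We have $G\cong(\mathbb Z/n)^4$, and the centre of $\mathcal G$ is the preimage of $R$.
2. Every $g\in R$ has fixed points on $K_v$, and has a unique lift $s(g)\in\mathcal G$ acting trivially on the fibres of $L$ over all of them. If $g$ has order $\delta$, then
$$\operatorname{Tr}\big(s(g),\chi(K_v,L)\big)=n\binom{(n+m)/\delta-1}{n/\delta-1}. \tag{3}$$
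Noncentral elements have trace zero.
3. There is an isomorphism $R\cong(\mathbb Z/e_1)^2\oplus(\mathbb Z/e_2)^2$ for which $\sigma(g)=\varepsilon(g)s(g)$ is a homomorphism $R\to\mathcal G$.

For $n+m\neq0$, the right side of (3) equals Oprea's expression $\frac{n^2}{n+m}\binom{(n+m)/\delta}{n/\delta}$.

For a character $\zeta$ of $R$, put
$$\mathsf m_\zeta=\frac1{ne_1e_2}\sum_{g\in R}\varepsilon(g)\,\zeta(g)^{-1}\binom{(n+m)/\operatorname{ord}g-1}{n/\operatorname{ord}g-1}. \tag{4}$$
Let $\mathcal L$ be the pullback of $\Theta_w$ under the orbit map $X\to M_v$ of a point of $K_v$.

**Theorem B (splitting type).** There are exactly $|R|$ simple bundles on $X$ whose pullback by $\Psi$ is a sum of copies of $\mathcal L$. Through $\sigma$ they are indexed by the characters of $R$, and we write them as $\mathbf W_\zeta$. They are semihomogeneous of rank $n^2/(e_1e_2)$ and differ by torsion line bundles. If (P) holds, then
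$$\mathbf E(v,w)\cong\bigoplus_\zeta\mathbf W_\zeta^{\oplus\mathsf m_\zeta}.$$
Without (P), every $R^j\alpha_{v*}\Theta_w$ is a sum of the $\mathbf W_\zeta$, and the alternating sum of the multiplicities of $\mathbf W_\zeta$ is $\mathsf m_\zeta$.

If $e_2$ is odd and the normalization is symmetric, then $\mathbf W_1$ is the unique symmetric bundle among the $\mathbf W_\zeta$.

Identify $X$ with its dual using the line bundle $\mathcal Q$ on $X\times X$ whose fibre at $((x,y),(x',y'))$ is $\mathcal P_{(x,y')}\otimes\mathcal P_{(x',y)}$.

**Theorem C (Fourier–Mukai symmetry).** Suppose $v$ and $w$ are admissible and (P) holds for $(v,w)$ and $(w,v)$. Then the Fourier–Mukai transform of $\mathbf E(w,v)$ is, up to shift, a vector bundle $\widehat{\mathbf E(w,v)}$, and
$$(-1)^*\mathbf E(v,w)^\vee\cong\widehat{\mathbf E(w,v)}.$$
For a symmetric normalization, $(-1)^*$ may be omitted.

Theorem D in §3 gives the character formula on all manifolds of Kummer type.

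Theorem C shows that the source and target of the strange duality map are isomorphic. We do not prove that this particular map is an isomorphism. For known cases of that conjecture see [MO2, BMOY].

### 1.4. Examples

**Oprea's setting.** Let $\Theta$ be principal, $v=(r,k\Theta,\chi)$, $w=(r',k'\Theta,\chi')$, and let $n$ be odd. Identifying $X$ with $A^2$, the maps $\Psi,\Psi'$ are integer $2\times2$ matrices [O, §2.1]. So $R$ is a product of four isomorphic groups, and
$$e_1=e_2=e:=\gcd(n,\ rk'+r'k,\ k\chi'+k'\chi,\ r\chi'-r'\chi).$$
Here $\varepsilon=1$. Thus the multiplicity formula of [O, Theorem 3] holds for every $k$, with the product $ab$ of that paper replaced by $e$.

For instance, $v=(2,\Theta,-1)$ and $w=(2,2\Theta,-1)$ give $n=3$, $m=6$ and $e=3$. The $\mathbf W_\zeta$ are $81$ line bundles. We get $\mathsf m_1=4$, and all other multiplicities are $1$.

**The sign is necessary.** Take $v=(1,0,-2)$ and $w=(1,2\Theta,2)$, so that $n=m=2$ and $R=(\mathbb Z/2)^4$. Formula (4) gives multiplicity $1$ for six characters and $0$ for the other ten. Without $\varepsilon$ it would give $1/4$ for every nontrivial character.

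### 1.5. Method

The fixed point calculation in §3 follows Oprea's, but we need it only in rank one. We reach that case by regarding the theta group and its character as topological invariants, so that $w$ need not stay algebraic during deformations. The reduction to a product of elliptic curves is also used by O'Grady. Theorem C is proved by comparing two representations of the same theta group.

## 2. Results used

**(F1)** The map $\alpha_v$ is the Albanese map [Y, Theorem 0.1]. The Mukai homomorphism $\theta_v:v^\perp\to H^2(M_v,\mathbb Z)$ satisfies $\theta_v(w^\vee)=c_1(\Theta_w)$ and is locally constant in families. It is compatible with isomorphisms of moduli spaces induced by line bundle twists and by Fourier–Mukai transforms [Y, Lemma 1.1 and Proposition 2.4].

**(F2)** Any two spaces $M_v$, on possibly different abelian surfaces, with $v$ admissible and the same $n$, are joined by a finite chain of operations of two kinds:

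* deformations induced by deforming the surface, the Mukai vector and the polarization;
* isomorphisms induced by line bundle twists, by $\mathbf{RS}$, or by changes of polarization that do not change the stable sheaves.

See [PR, Theorem 1.7, Remark 1.9 and the discussion following it]. The result goes back to Yoshioka.

**(F3)** Let $\operatorname{Km}_n(A)\subset A^{[n]}$ be the zero fibre of the sum map $\Sigma$. It is simply connected of dimension $2n-2$. For $\ell\in H^2(A)$, let $\ell_{(n)}$ be its symmetrization, and let $\xi=c_1(\mathcal O^{[n]})$. Then
$$\int_{\operatorname{Km}_n(A)}e^{\ell_{(n)}+a\xi}\operatorname{td}=n\binom{\ell^2/2-a^2n+n-1}{n-1}. \tag{5}$$
See [BN, MO1]. For $n=1$ this is trivial, and for $n=2$ it is Riemann–Roch on the Kummer surface. Being a polynomial identity, it also holds for rational $\ell$.

For $n\geq3$, every class in $H^2(\operatorname{Km}_n(A),\mathbb Z)$ has the form $\ell_{(n)}+a\xi$, and its Beauville square is $\ell^2-2a^2n$ [B].

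**(F4)** Let $g$ be a finite order automorphism of a compact complex manifold $K$, with a lift $\tilde g$ to a line bundle $L$. The holomorphic Lefschetz formula [AS] reads
$$\operatorname{Tr}(\tilde g,\chi(K,L))=\sum_{Y}c_Y\int_Y\frac{e^{c_1(L)}\operatorname{td}(Y)}{\prod_j(1-\omega_j^{-1}e^{-y_j})}. \tag{6}$$
Here $Y$ runs over the components of the fixed locus, and $\tilde g$ acts on $L|_Y$ by $c_Y$. The $\omega_j$ and $y_j$ are the eigenvalues and Chern roots of the normal bundle. If $g$ has no fixed points, the Lefschetz number of any equivariant coherent sheaf is zero.

**(F5)** On a projective hyperkähler manifold, a class of positive square in the closed movable cone is big, and becomes nef on a birational hyperkähler model [MZ, Theorem 1.2]. Birational hyperkähler manifolds are deformation equivalent. A hyperkähler manifold carrying a line bundle of positive square is projective [H].

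We also use standard facts on line bundles and theta groups of abelian varieties [M, §§16, 23, 24].

## 3. Theta groups on manifolds of Kummer type

A *Kummer pair* $(K,G)$ is a compact Kähler manifold with a finite group action that is equivariantly deformation equivalent to $(\operatorname{Km}_n(A),A[n])$, where $A[n]$ acts by translations.

Every $\ell\in H^2(A,\mathbb Z)$ can be written as
$$\ell=d_1\,\gamma_1\wedge\gamma_2+d_2\,\gamma_3\wedge\gamma_4,\qquad d_1\ge0,\quad d_1\mid d_2,$$
in a positively oriented basis of $H^1(A,\mathbb Z)$. A line bundle $L$ on $K$ has *type* $(a,d_1,d_2)$ if some equivariant deformation carries $c_1(L)$ to $\ell_{(n)}+a\xi$ with $\ell$ of this form. The class need not remain of Hodge type $(1,1)$ along the way. Put $m=d_1d_2-a^2n$.

Every hyperkähler manifold of Kummer type of dimension at least four, with its translation group, is a Kummer pair [OG, §2.1]. By (F3), every line bundle on it has a type, and $2m$ is its Beauville square.

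Let $\mathcal G$ be the theta group of $L$. In this section, $R\subset G$ denotes the image of its centre. A representation has *weight* $k$ if $z\in\mathbb C^*$ acts by $z^k$.

**Theorem D.** Let $(K,G)$ be a Kummer pair and let $L$ have type $(a,d_1,d_2)$. Then assertions 2 and 3 of Theorem A hold for $(K,L)$.

For each character $\zeta$ of $R$, there is a unique irreducible weight one representation $U_\zeta$ on which $\sigma(g)$ acts by $\zeta(g)$. It has dimension $n^2/(e_1e_2)$, and
$$\chi(K,L)=\sum_\zeta\mathsf m_\zeta U_\zeta .$$
If $K$ is projective, $m>0$ and $L$ lies in the closed movable cone, then $H^0(K,L)\cong\bigoplus_\zeta U_\zeta^{\oplus\mathsf m_\zeta}$.

*Proof.*

**Step 1: reduction to a product of elliptic curves.** Let $\lambda\in H^2(K,\mathbb Z)$ be $G$-invariant. Choose a smooth complex line bundle of class $\lambda$ and, by averaging, a connection $\nabla$ with invariant curvature. Let $\mathcal G(\lambda)$ be the group of lifts of elements of $G$ that preserve $\nabla$. Since $K$ is simply connected, flat line bundles on it are trivial. Hence every element of $G$ lifts, uniquely up to $\mathbb C^*$.

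Up to a gauge transformation, this group and its action do not depend on $\nabla$. Indeed, suppose $\nabla+\beta$ also has invariant curvature. Then $\beta$ differs from its $G$-average by a closed form, which is exact. After a gauge transformation $\beta$ is therefore invariant, and the two connections are preserved by the same lifts.

If $\lambda=c_1(L)$ for a holomorphic $L$, then $\mathcal G(\lambda)$ is the theta group of $L$. To see this, note that the theta group is generated by $\mathbb C^*$ and a finite subgroup, and take the Chern connection of a metric invariant under that subgroup.

Along a path in an equivariant deformation, Ehresmann's theorem gives a fixed $G$-manifold with a continuous family of invariant complex structures. The group $\mathcal G(\lambda)$, its action and the right side of (6) are all constant along the path. So assertions 2 and 3 may be checked at any point where $\lambda$ is the class of a holomorphic line bundle.

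We first deform to $\operatorname{Km}_n(A)$. The complex structures on an oriented $\mathbb R^4$ form a connected space, so we can then deform the torus $A$ to a product of elliptic curves adapted to the basis $\gamma_i$. We may thus assume
$$A=C_1\times C_2,\quad N=N_1\boxtimes N_2,\quad \deg N_j=d_j,\quad K=\operatorname{Km}_n(A),$$
and that $L$ is the restriction of the line bundle $\widetilde L=N_{(n)}\otimes(\det\mathcal O^{[n]})^{a}$ on $A^{[n]}$.

**Step 2: the centre.** The map $K\times A\to A^{[n]}$, $(Z,x)\mapsto Z+x$, is an $A[n]$-torsor. It pulls $\widetilde L$ back to $L\boxtimes N'$ with $c_1(N')=n\ell$. This pullback is $A[n]$-linearized, so the commutator pairings of $L$ and $N'$ on $A[n]$ are mutually inverse.

The commutator pairing of $L$ is therefore $\exp(\pm2\pi i\,n\,\ell(x,y))$ for $x,y\in\frac1nH_1(A,\mathbb Z)$. Its radical is
$$R=C_1[e_1]\times C_2[e_2],$$
in agreement with [OG]. In particular, translation by any element of $R$ lifts to $N$.

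**Step 3: the lifts $s(g)$.** Let $g\in R$ have order $\delta$. Put $k=n/\delta$, and let $p:A\to B=A/\langle g\rangle$ be the quotient. By étale descent, $Z'\mapsto p^{-1}Z'$ identifies $B^{[k]}$ with the fixed locus of $g$ on $A^{[n]}$.

Let $\nu:B\to A$ be the isogeny with $\nu p=\delta$. It has degree $\delta^3$, and
$$\Sigma(p^{-1}Z')=\nu(\Sigma Z')+k\tbinom\delta2 g .$$
Thus $K^g$ consists of $\delta^3$ fibres of $\Sigma:B^{[k]}\to B$. Each is a translate of $\operatorname{Km}_k(B)$.

A lift $\tilde g$ of $g$ to $N$ induces a lift $\tilde g_{(n)}$ to $\widetilde L$, compatibly with composition. Since $B^{[k]}$ is connected, $\tilde g_{(n)}$ acts on $\widetilde L|_{B^{[k]}}$ by a single scalar.

We compute this scalar at a reduced subscheme $Z$ consisting of $k$ orbits. Each orbit contributes the scalar $\tilde g^\delta$ to $\bigotimes_{z\in Z}N_z$, and the sign $(-1)^{\delta-1}$ to $\det H^0(\mathcal O_Z)$. Hence $s(g)$ exists, and
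$$\tilde g_{(n)}=\tilde g^{\,n}\,(-1)^{a(n-k)}\,s(g),\qquad\text{where }\tilde g^{\,n}\in\mathbb C^*. \tag{7}$$

**Step 4: the sign.** Take standard bases $b_1,b_2$ of $C_1[e_1]$ and $b_3,b_4$ of $C_2[e_2]$. Lift each $b_i$ to an automorphism $\tilde b_i$ of $N$ of the same order. For $g=\sum g_ib_i$, put
$$\tilde g=\tilde b_1^{g_1}\tilde b_2^{g_2}\tilde b_3^{g_3}\tilde b_4^{g_4}.$$
The elements $(\tilde b_i)_{(n)}$ are central in $\mathcal G$ by Step 2. Therefore $\sigma(g)=\tilde g_{(n)}$ is a homomorphism on $R$.

The only commutators among the $\tilde b_i$ that can be nontrivial are
$$[\tilde b_{2j-1},\tilde b_{2j}]=\exp(\pm2\pi i\,d_j/e_j^2),\qquad j=1,2.$$
For elements $b,c$ with central commutator we have $(bc)^n=b^nc^n[c,b]^{\binom n2}$. Since $\tilde b_i^{\,n}=1$, this gives
$$\tilde g^{\,n}=(-1)^{(n-1)(\kappa_1g_1g_2+\kappa_2g_3g_4)}.$$
By (7), $\sigma=\varepsilon s$. This proves assertion 3.

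**Step 5: the traces.** Write $p_*\mathcal O_A=\bigoplus\eta$, a sum of $\delta$ line bundles in $\widehat B$. At $Z=p^{-1}Z'$,
$$T_ZA^{[n]}=\operatorname{Hom}(I_Z,\mathcal O_Z)=\bigoplus_\eta\operatorname{Hom}(I_{Z'},\mathcal O_{Z'}\otimes\eta).$$
These are the eigenspaces of $g$, one for each $\delta$-th root of unity.

As $\eta$ ranges over all of $\widehat B$, the spaces on the right have constant dimension $2k$, so they form a vector bundle on $B^{[k]}\times\widehat B$. Every eigenbundle therefore has the Chern classes of $T_{B^{[k]}}$. On a component $Y$ of $K^g$, its Chern roots are $0,0,u_1,\dots,u_{2k-2}$, where the $u_i$ are the roots of $T_Y$. The denominator in (6) is thus
$$\prod_{\omega^\delta=1,\ \omega\ne1}\Big((1-\omega)^2\prod_i(1-\omega e^{-u_i})\Big)=\delta^2\prod_i\frac{1-e^{-\delta u_i}}{1-e^{-u_i}} .$$

Write $\ell=p^*\ell'$ with $\ell'\in H^2(B,\mathbb Q)$, so that $\ell'^2=\ell^2/\delta$. On $B^{[k]}$, the class $\ell_{(n)}$ restricts to $\delta\ell'_{(k)}$, and $\mathcal O^{[n]}$ restricts to $\bigoplus\eta^{[k]}$. Hence $c_1(L)|_Y=\delta\lambda'$, where
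$$\lambda'=\ell'_{(k)}+a\xi,\qquad \ell'^2/2-a^2k=m/\delta .$$
The contribution of $Y$ to the trace of $s(g)$ is
$$\frac1{\delta^2}\int_Ye^{\delta\lambda'}\prod_i\frac{u_i}{1-e^{-\delta u_i}}
=\frac1{\delta^2}\int_Ye^{\lambda'}\operatorname{td}(Y)
=\frac k{\delta^2}\binom{m/\delta+k-1}{k-1}.$$
The first equality is homogeneity in top degree, and the second is (5). Summing over the $\delta^3$ components gives (3).

A noncentral element is conjugate to a nontrivial scalar multiple of itself, so its trace is zero. This proves assertion 2.

**Step 6: multiplicities.** By the Stone–von Neumann theorem, irreducible weight one representations correspond bijectively to weight one characters of the centre. They have dimension $|G/R|^{1/2}=n^2/(e_1e_2)$. The multiplicity of $U_\zeta$ in $\chi(K,L)$ is
$$\frac1{|R|\dim U_\zeta}\sum_{g\in R}\zeta(g)^{-1}\operatorname{Tr}\big(\sigma(g),\chi(K,L)\big),$$
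which equals (4).

**Step 7: the movable case.** We must show that $H^0(K,L)=\chi(K,L)$ as representations. For $n=1$, $K$ is a point. For $n=2$, $K$ is a K3 surface and $L$ is nef with $L^2=4m>0$, so its higher cohomology vanishes.

Let $n\ge3$. By (F5), $L$ corresponds to a big and nef line bundle $L^+$ of the same square on a birational hyperkähler model $K^+$. The two models are isomorphic in codimension one and deformation equivalent. Kawamata–Viehweg vanishing and (5) give
$$h^0(K,L)=h^0(K^+,L^+)=\dim\chi(K^+,L^+)=\dim\chi(K,L).$$

Let $(K_b,L_b)_{b\in S}$ be the local universal deformation of $(K,L)$, whose base $S$ is smooth. Since $G$ acts trivially on $H^2(K)$, it acts trivially on the deformation space, and hence acts fibrewise on this family.

For very general $b$, the manifold $K_b$ has Picard rank one and $L_b$ lies in its positive cone. By (F5), $L_b$ is then ample, so it has no higher cohomology. By semicontinuity and the equality above, $h^0(K_b,L_b)$ is constant near the origin. Grauert's theorem shows that the spaces $H^0(K_b,L_b)$ form a vector bundle there.

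After shrinking $S$, each finite order element of $\mathcal G$ extends to a finite order automorphism of the family of line bundles. Its trace on $H^0(K_b,L_b)$ is constant in $b$, and so is its Lefschetz number. The two agree for very general $b$, hence also at the origin. ∎

## 4. Proofs of Theorems A and B

The following lemma is [O, Theorem 1]. We include a short proof in our generality. Write $\mathcal Q_h=\mathcal Q|_{X\times\{h\}}$.

**Lemma 1.** If $\operatorname{ch}f=0$, then $\Theta_f\cong\alpha_v^*\mathcal Q_{\mathsf a(f)}^{-1}$. Moreover, $\mathsf a(h\cdot f)=\mathsf a(f)$ for all $h\in X$.

*Proof.* Classes of rank zero and trivial determinant are integer combinations of points. So $\ker(\operatorname{ch})$ is generated by the classes $\mathcal O_x-\mathcal O_0$ and $y-\mathcal O$, for $x\in A$ and $y\in\widehat A$. Their images under $\mathsf a$ are $(x,0)$ and $(0,y)$. The second assertion is immediate on these generators.

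For the first, let $\mathcal E$ be a family of sheaves in $M_v$ over a base $S$, and write $\alpha_v=(\alpha^+,\alpha^-)$. Up to a line bundle from $S$, the bundle $\det\mathcal E$ is the pullback of $\mathcal P$ by $\alpha^-$, tensored with $\det E_0$. Comparing its restrictions to $S\times\{x\}$ and $S\times\{0\}$ gives
$$\Theta_{\mathcal O_x-\mathcal O_0}^{-1}\cong(\alpha^-)^*\mathcal P_x .$$
The same argument applied to $\det\mathbf{RS}(\mathcal E)$ on $S\times\widehat A$ gives $\Theta_{y-\mathcal O}^{-1}\cong(\alpha^+)^*y$.

The line bundle from $S$ cancels in each comparison. So these isomorphisms are functorial in the family, and they descend to $M_v$. ∎

It follows that $\alpha_v(h\cdot E)=\alpha_v(E)+\Psi(h)$. For $h=(x,y)$ we also have
$$(h\cdot E)\otimes^{\mathbf L}(h*F)\cong t_x^*(E\otimes^{\mathbf L}F). \tag{8}$$
Writing $h$ also for the induced automorphism of $M_v$, Lemma 1 and (8) give
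$$h^*\Theta_w\cong\Theta_{(-h)*F_0}\cong\Theta_w\otimes\alpha_v^*\mathcal Q_{\Psi'(h)}. \tag{9}$$

**Lemma 2.** The map $\Psi$ is an isogeny, and $(K_v,G)$ is a Kummer pair. More precisely, there is an isometry of Mukai lattices taking $v$ to $(1,0,-n)$ and $w^\vee$ to some $(a',-\ell,a'n)$, and an equivariant deformation carrying $c_1(L)$ to $\ell_{(n)}+a'\xi$.

*Proof.* First let $v=(1,0,-n)$. Then $M_v=A^{[n]}\times\widehat A$, and up to translation $\alpha_v(I_Z\otimes y)=(-\Sigma Z,y)$. So $\Psi(x,y)=(nx,y)$, and $(K_v,G)$ is isomorphic to $(\operatorname{Km}_n(A),A[n])$. By Grothendieck–Riemann–Roch, $\theta_v(a',-\ell,a'n)$ restricts to $\ell_{(n)}+a'\xi$.

Now join this case to the given $M_v$ by a chain as in (F2). We check that each link preserves the assertions. Note that when $\Psi$ is an isogeny, $X$ permutes the Albanese fibres transitively, commutes with $G$, and acts trivially on $H^2(M_v)$. The choice of fibre is then immaterial.

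In a deformation, the relative group $A\times\widehat A$ acts on the relative moduli space. Locally on the base, $\alpha_v$ and $\Psi$ are defined in families, and the degree of $\Psi$ is constant. So $\Psi$ remains an isogeny, and $\alpha_v$ is smooth by equivariance. Its zero fibres form a smooth proper family with an action of the finite étale group $\ker\Psi$.

The isomorphisms in the chain intertwine the actions through an isomorphism of the acting groups. This follows from the formulas
$$t_x^*(E\otimes N)\cong t_x^*E\otimes\phi_N(x)\otimes N,\qquad \mathbf{RS}(t_x^*E\otimes y)\cong t_y^*\mathbf{RS}(E)\otimes\mathcal P_{-x},$$
where $\phi_N(x)=t_x^*N\otimes N^{-1}$. By (F1), these isomorphisms carry Albanese fibres to Albanese fibres, and so they identify the stabilizers $G$.

Finally, by (F1) each link induces an isometry of Mukai lattices compatible with $v$ and $\theta_v$. ∎

Thus $L$ has type $(a',d_1',d_2')$, where $d_1',d_2'$ are the invariants of $\ell$. We compare this triple with the triple (1), which is computed directly from $v$ and $w$.

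**Lemma 3.** The two triples give the same $e_1$ and $e_2$. The quotient $\varepsilon'/\varepsilon$ of their signs is a character.

*Proof.* The isometry sends $w^\vee-a'v$ to $(0,-\ell,2a'n)$. Hence
$$t=\gcd(d_1',2a'n),\qquad a'=a+jt\quad\text{for some }j\in\mathbb Z.$$
In particular $e_1'=e_1$. Checking one prime at a time shows that $e_1e_2=\gcd(ne_1,d_1d_2)$ whenever $d_1\mid d_2$. The difference
$$d_1'd_2'-d_1d_2=njt(2a+jt) \tag{10}$$
is divisible by $ne_1$, so $e_2'=e_2$.

If $n$ is odd or $n/e_2$ is even, both signs are trivial. So assume that $n$ is even and $n/e_2$ is odd.

The integer $\kappa_1$ is odd exactly when $\operatorname{ord}_2d_1=\operatorname{ord}_2n$. Since $\operatorname{ord}_2(2a'n)>\operatorname{ord}_2n$, it follows that $\kappa_1'\equiv\kappa_1\pmod 2$.

Next, $\kappa_2\equiv d_1d_2/(e_1e_2)\pmod2$. This is clear if $d_1/e_1$ is odd. If $d_1/e_1$ is even, then $\operatorname{ord}_2d_2>\operatorname{ord}_2n$ and both sides are even. The same holds for the primed triple, so (10) gives
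$$\kappa_2'-\kappa_2\equiv\frac n{e_2}\cdot\frac t{e_1}\cdot j(2a+jt)\equiv jt=a'-a\pmod 2 .$$

If $jt$ is even, then $\varepsilon'=\varepsilon$. If $jt$ is odd, then $e_1$ is odd. In that case $n/\operatorname{ord}g$ is odd exactly when $g_3$ or $g_4$ is odd, which means
$$n/\operatorname{ord}g\equiv g_3+g_4+g_3g_4\pmod2 .$$
Hence $\varepsilon'(g)/\varepsilon(g)=(-1)^{g_3+g_4}$, which is a character. ∎

### Proof of Theorem A

The map
$$\tau:K_v\times X\to M_v,\qquad (E,h)\mapsto h\cdot E,$$
is the base change of $\Psi$ along $\alpha_v$. It is a $G$-torsor for the action $g(E,h)=(g\cdot E,h-g)$. Since $H^1(K_v,\mathcal O)=0$, we have
$$\tau^*\Theta_w=L\boxtimes\mathcal L. \tag{11}$$
There is a unique weight $-1$ action of $\mathcal G$ on $\mathcal L$, covering $h\mapsto h-g$, for which the product action on (11) is the descent action.

Let $g\in G$. The automorphism $g$ of $M_v$ is covered by $g\times1$. The lifts of $g\times1$ to (11) are the maps $\tilde g\boxtimes1$, with $\tilde g\in\mathcal G$ over $g$. Such a map commutes with the descent action exactly when $\tilde g$ is central. So $\tilde g$ is central exactly when $g^*\Theta_w\cong\Theta_w$ on $M_v$.

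Since $\alpha_{v*}\mathcal O=\mathcal O$, the map $\alpha_v^*$ is injective on Picard groups. By (9), the last condition is therefore equivalent to $\Psi'(g)=0$. Together with Lemma 2, this proves assertion 1. Assertions 2 and 3 follow from Theorem D and Lemmas 2 and 3. ∎

### Proof of Theorem B

For a weight one representation $U$ of $\mathcal G$, the bundle $U\otimes\mathcal L$ is $G$-equivariant. It descends along $\Psi$ to a bundle $\mathbf B(U)$, and
$$\operatorname{Hom}(\mathbf B(U),\mathbf B(U'))=\operatorname{Hom}_{\mathcal G}(U,U').$$
Conversely, if $\Psi^*\mathbf V$ is a sum of copies of $\mathcal L$, then $\mathbf V=\mathbf B(U)$ for $U=\operatorname{Hom}(\mathcal L,\Psi^*\mathbf V)$. The simple bundles in the statement are therefore exactly
$$\mathbf W_\zeta:=\mathbf B(U_\zeta).$$
They are pairwise nonisomorphic and have rank $n^2/(e_1e_2)$.

If $\tilde\zeta$ extends $\zeta$ to $G$, then $U_\zeta=U_1\otimes\tilde\zeta$. So $\mathbf W_\zeta$ is the twist of $\mathbf W_1$ by the torsion line bundle associated with $\tilde\zeta$.

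For $h\in X$, the line bundle $t_h^*\mathcal L\otimes\mathcal L^{-1}$ has weight zero, so it descends to a line bundle $P_h$. Then $t_{\Psi(h)}^*\mathbf B(U)\cong\mathbf B(U)\otimes P_h$. Since $\Psi$ is surjective, $\mathbf B(U)$ is semihomogeneous.

Flat base change and (11) give
$$R^j\alpha_{v*}\Theta_w=\mathbf B\big(H^j(K_v,L)\big). \tag{12}$$
Both statements about multiplicities now follow from Theorem D.

Finally, suppose the normalization is symmetric. The involution $\iota:E\mapsto(-1)^*E$ satisfies $\alpha_v\iota=-\alpha_v$, and $\iota^*\Theta_w\cong\Theta_w$ by Lemma 1. Hence
$$(-1)^*\mathbf E(v,w)\cong\mathbf E(v,w). \tag{13}$$
A lift of $\iota$ to $\Theta_w$ induces a lift of $\iota\times(-1)$ to (11) that normalizes the actions of $\mathcal G$. By the uniqueness of $s$, it conjugates $s(g)$ to $s(-g)$.

If $e_2$ is odd, then $\sigma=s$, and so $(-1)^*\mathbf W_\zeta\cong\mathbf W_{\zeta^{-1}}$. Since $|R|$ is odd, only $\mathbf W_1$ is symmetric. ∎

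## 5. Proof of Theorem C

Let $\mathcal D$ be the line bundle on $M_v\times M_w$ with fibres $\det R\Gamma(E\otimes^{\mathbf L}F)^{-1}$. Lemma 1, applied to both factors, and the see-saw principle give
$$\mathcal D\cong(\Theta_w\boxtimes\Theta_v)\otimes(\alpha_v\times\alpha_w)^*\mathcal Q^{-1}. \tag{14}$$

Let $X$ act on the product by $h(E,F)=(h\cdot E,h*F)$. By (8), pullback by $t_x$ gives isomorphisms $\mathcal D_{(E,F)}\to\mathcal D_{h(E,F)}$. The identifications of sheaves involved are unique up to scalars. Scalars act trivially on the determinant because $\chi(v\cdot w)=0$. So these isomorphisms are canonical, compatible with composition, and defined in families. They give an $X$-linearization of $\mathcal D$.

The next lemma matches the distinguished lifts $s(g)$ on the two moduli spaces.

**Lemma 4.** If a torsion element $g\in X$ fixes $(E,F)$, then it acts trivially on $\mathcal D_{(E,F)}$.

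*Proof.* Let $g=(x,y)$ have order $\delta$. Choose isomorphisms $\varphi:g\cdot E\to E$ and $\psi:g*F\to F$. Through (8) they induce an automorphism $\gamma$ of $H^\bullet=H^\bullet(A,E\otimes^{\mathbf L}F)$. We must show that $\gamma$ acts trivially on $\det H^\bullet$.

Since $E$ and $F$ are simple, we can rescale $\varphi$ and $\psi$ so that their $\delta$-fold iterates are the identity, for a fixed trivialization of $y^\delta$. Then $\gamma^\delta=1$.

It suffices to show that every power of $\gamma$ has supertrace zero. For then $H^{\rm even}\cong H^{\rm odd}$ as representations of $\mathbb Z/\delta$, and their determinants cancel. Up to a scalar, $\gamma^j$ is the automorphism obtained by the same construction from $jg$. So it is enough to treat $\gamma$ itself, for every torsion element $g$ fixing $(E,F)$.

*If $g=0$,* the supertrace is a multiple of $\chi(v\cdot w)=0$.

*If $x\ne0$,* the supertrace is the alternating sum of the Lefschetz numbers of the equivariant sheaves $\mathcal Tor_q(E,F)$. These vanish by (F4), since $t_x$ has no fixed points.

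*If $x=0$ and $y\neq0$,* let $\pi:A'\to A$ be the cyclic isogeny with $\pi_*\mathcal O=\bigoplus_{j=0}^{\delta-1}y^j$. Let $z:\pi^*y\to\mathcal O$ be the tautological trivialization. The maps $\varphi$ and $\psi$ make $E$ and $F$ into $\pi_*\mathcal O$-modules. Thus $E=\pi_*E'$ and $F=\pi_*F'$, with $\varphi$ and $\psi$ given by $z$ and $z^{-1}$. We have
$$E\otimes^{\mathbf L}F=\bigoplus_{b\in\ker\pi}\pi_*(E'\otimes^{\mathbf L}t_b^*F').$$
On the summand indexed by $b$, the map $\varphi\otimes\psi$ acts by the constant $z/t_b^*z$. By Riemann–Roch, all summands have the same Euler characteristic. These add up to zero, so each is zero. The supertrace therefore vanishes. ∎

Put $\mathbf E'=\mathbf E(w,v)$, $L'=\Theta_v|_{K_w}$ and $V=H^0(K_v,L)$.

**Step 1: the cohomology of $\mathbf E'$.** The automorphism $(x,y)\mapsto(x,-y)$ of $X$ interchanges our two actions. So the results of §4 apply to $M_w$ with the action $*$, with the roles of $\Psi$ and $\Psi'$ exchanged and with the same group $R$. In particular, $\deg\Psi'=m^4$, and
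$$\Psi'^*\mathbf E'=H^0(K_w,L')\otimes\mathcal L'$$
for a line bundle $\mathcal L'$ on $X$.

Restricting the analogue of (9) to an orbit gives $t_h^*\mathcal L'\otimes\mathcal L'^{-1}\cong\Psi'^*\mathcal Q_{\Psi(h)}$. So $\phi_{\mathcal L'}$ is an isogeny of degree $n^4m^4$. By the index theorem, $\mathcal L'$ and all its twists by $\operatorname{Pic}^0(X)$ have cohomology in one degree $i$ only, of dimension $n^2m^2$.

Pullback by $\Psi'$ is injective on cohomology. Hence all twists of $\mathbf E'$ by $\operatorname{Pic}^0(X)$ have cohomology only in degree $i$. The transform of $\mathbf E'$ is therefore a shift of the vector bundle
$$\widehat{\mathbf E'}=R^ip_{1*}(\mathcal Q\otimes p_2^*\mathbf E').$$
Any direct summand $\mathbf V$ of $\mathbf E'$ pulls back to a sum of copies of $\mathcal L'$. Comparing Euler characteristics gives
$$h^i(X,\mathbf V)=\frac{n^2}{m^2}\operatorname{rk}\mathbf V. \tag{15}$$

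**Step 2: an isomorphism of representations.** By (14), $\mathcal D|_{K_v\times M_w}=L\boxtimes\Theta_v$, and this bundle is $G$-linearized. So the theta group $\mathcal G$ of $L$ acts on $\Theta_v$ with weight $-1$, covering the action $*$ of $G$ on $M_w$. It then acts on $\mathbf E'$, covering the translations by $\Psi'(g)$, and on $V'=H^i(X,\mathbf E')$. We claim that
$$V'\cong V^\vee\quad\text{as representations of }\mathcal G. \tag{16}$$
We compare characters.

Suppose $g\in G\setminus R$. Then $\Psi'(g)\neq0$, so translation by it has no fixed points. By (F4), every lift of $g$ has trace zero on $V'$. The same holds on $V^\vee$, because these lifts are noncentral.

Now suppose $g\in R$ has order $\delta$. Choose $E\in K_v^g$. The element $s(g)$ acts trivially on $L_E$. By Lemma 4, it therefore acts trivially on $L'_F$ for every $F\in K_w^g$. So its action on $L'$ is the distinguished lift given by Theorem A for $(w,v)$.

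Thus $s(g)$ acts on $\mathbf E'$ as a finite order automorphism covering the identity of $X$. By Theorems A and D, its trace on the fibre $H^0(K_w,L')$ is
$$\frac{m^2}{n+m}\binom{(n+m)/\delta}{m/\delta}.$$
Applying (15) to its eigenbundles gives
$$\operatorname{Tr}(s(g),V')=\frac{n^2}{m^2}\cdot\frac{m^2}{n+m}\binom{(n+m)/\delta}{m/\delta}
=\frac{n^2}{n+m}\binom{(n+m)/\delta}{n/\delta}.$$
By Theorems A and D for $(v,w)$, this is also the trace of $s(g)$ on $V$. It is real and $s(g)$ has finite order, so it equals the trace on $V^\vee$. This proves (16).

**Step 3: descent.** On $X\times M_w$, put $\mathcal N=p_2^*\Theta_v\otimes(1\times\alpha_w)^*\mathcal Q^{-1}$. Consider the maps
$$\mu:K_v\times X\times M_w\to M_v\times M_w,\qquad (E,h,F)\mapsto(h\cdot E,\,h*F),$$
$$\rho:X\times M_w\to X\times M_w,\qquad (h,F)\mapsto(\Psi(h),\,h*F).$$
Both are $G$-torsors, for the action $g(E,h,F)=(g\cdot E,h-g,g*F)$ and for its projection to the last two factors.

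We compute the equivariant bundle $\mu^*\mathcal D$ in two ways. The $X$-linearization of $\mathcal D$ gives
$$\mu^*\mathcal D\cong L\boxtimes\mathcal O_X\boxtimes\Theta_v .$$
On the other hand, (11) and (14) give
$$\mu^*\mathcal D\cong(L\boxtimes\mathcal L\boxtimes\mathcal O)\otimes p_{23}^*\rho^*\mathcal N .$$
Cancelling $L$ and pushing forward along $K_v$, we obtain a $G$-equivariant isomorphism
$$\rho^*\mathcal N\cong\mathcal L^{-1}\boxtimes\Theta_v .$$

Push this forward by $1\times\alpha_w$, and then apply $R^ip_{1*}$. The map $\rho$ and the induced map $(h,h')\mapsto(\Psi(h),h'+\Psi'(h))$ of $X\times X$ are both base changes of $\Psi$ along the first projection. Flat base change therefore yields a $G$-equivariant isomorphism
$$\Psi^*R^ip_{1*}(\mathcal Q^{-1}\otimes p_2^*\mathbf E')\cong\mathcal L^{-1}\otimes V'.$$

The left side is $\Psi^*(-1)^*\widehat{\mathbf E'}$. By (16) and (12), the right side is equivariantly isomorphic to $(\mathcal L\otimes V)^\vee=\Psi^*\mathbf E(v,w)^\vee$. Descending along $\Psi$ gives
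$$(-1)^*\widehat{\mathbf E(w,v)}\cong\mathbf E(v,w)^\vee .$$
For a symmetric normalization, (13) removes $(-1)^*$. ∎
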